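\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kp}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bsq}{|\beta_{\omega\omega'}|^2}

\begin{document}

\title{Isospectral Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"obius transformations of a moving mirror trajectory preserve both the energy flux and the particle spectrum. We show that the spectrum has a far larger exact invariance. Arbitrarily close to every asymptotically static trajectory, however relativistic, lies an infinite dimensional family of mirrors with identical spectra and different fluxes. For slow mirrors we classify all trajectories with a prescribed spectrum, in an open class of spectra and to all orders in the velocity: there is one for each choice of a free phase function. We also give explicit isospectral mirrors that move for only a finite time. Thermal radiation behaves in the opposite way. The mean emission rate is Planckian if and only if the flux tends to its thermal value in mean square, so among mirrors with periodic flux the Planck spectrum singles out the M\"obius transforms of the Carlitz-Willey mirror.
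\end{abstract}

\maketitle

\section{Introduction}

A distant observer learns about a black hole by counting the quanta it emits. How much of the history of the source does that count record? The moving mirror model \cite{DeWitt,FD,DF} is a natural place to ask, since there the whole history is one function, the trajectory. Suitable trajectories reproduce eternal thermal emission \cite{CW}, Schwarzschild collapse \cite{GAE}, the de Sitter horizon \cite{dS}, and complete evaporation \cite{GLW}.

Good and Linder \cite{Mobius} showed that a M\"obius transformation of the trajectory leaves the energy flux, the particle spectrum, and the geometric entropy unchanged. They credit a related argument to Reuter; see also \cite{FNO}. For the flux the converse is classical, because the Schwarzian derivative fixes a function up to a M\"obius transformation. For the spectrum the converse is a nonlinear inverse problem.

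To our knowledge this problem has been treated only in approximation. At leading nonrelativistic order the spectrum depends on just the modulus of the Fourier transform of the motion \cite{Round,GIL}. Good, Ievlev, and Almaskhan \cite{GIA} used this to reconstruct trajectories of a slow point charge up to a free phase, and computed the first relativistic correction to the spectrum, which does involve the phase. \"Okten et al.\ \cite{Okten} showed that the complex, first order Bogolyubov response determines a compact deformation of the thermal mirror. Exact relativistic results for the total particle number appear in \cite{GIZ}. In other settings, the inverse problem for Schwinger pairs has been solved approximately \cite{Heb}, and cosmologies related by inversion of the scale factor create equal particle numbers \cite{SF}.

Here we work without approximation. Our main result is that the freedom of a whole phase function survives, in deformed form, at any speed. We also find that the converse does hold for thermal radiation.

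Section~\ref{sec:spec} reduces the spectrum to a function of one time lag. We treat Planckian emission in Sec.~\ref{sec:planck} and explicit pulse trains in Sec.~\ref{sec:pulse}. Slow mirrors are classified in Sec.~\ref{sec:slow}, the general result is proved in Sec.~\ref{sec:fast}, and Sec.~\ref{sec:concl} concludes. The appendices contain the necessary estimates.

\section{Spectrum from the Trajectory} \label{sec:spec}

Let $v=p(u)$ be the trajectory, with $u=t-x$, $v=t+x$, and $\hbar=k_B=1$. For a massless scalar field, initially in vacuum, the flux and beta coefficients are \cite{FD,DF,Mobius}
\begin{align}
\F(u)&=-\frac{1}{24\pi}\left[\frac{p'''}{p'}-\frac32\left(\frac{p''}{p'}\right)^2\right],\\
\beta_{\omega\omega'}&=\frac{-1}{2\pi}\sqrt{\frac{\omega}{\omega'}}\int du\,e^{-i\omega u-i\omega'p(u)}\,. \label{eq:beta}
\end{align}
The spectrum is $N(\omega)=\int_0^\infty d\omega'\,\bsq$, and mirrors with the same $N(\omega)$ are {\it isospectral}. Our Fourier convention is $\hat f(k)=\int du\,f(u)e^{-iku}$.

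Write $a=p'-1$, so that the velocity is $a/(2+a)$. We call the mirror {\it asymptotically static\/} if $a$ and all its derivatives are square integrable and $\inf p'>0$. Its maximum speed may be arbitrarily close to that of light, and it need not travel a finite distance.

Within this class the only M\"obius transformations are shifts of $v$, since $p$ must map the line onto itself with $p'\to1$ at infinity. Hence different functions $a$ give different fluxes. A time shift of $a$, or the reversal $a(u)\to a(-u)$, merely shifts or reverses the flux. We call two mirrors {\it inequivalent\/} if no combination of these operations relates them.

Define
\begin{align}
X(u_1,u_2)&=\frac{p(u_1)-p(u_2)}{u_1-u_2}-1\notag\\
&=\int_0^1dt\,a\big(tu_1+(1-t)u_2\big)\,, \label{eq:X}
\end{align}
and, with $\Phi(X)=X-\ln(1+X)$,
\be
D(s)=\int du\,\Phi\big(X(u+s,u)\big)\,.
\ee
For an asymptotically static mirror $0\le\Phi\le CX^2$. So $D$ is even and bounded, and it vanishes as $|s|\to\infty$ by Plancherel's theorem. We claim that
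\be
N(\omega)=\frac{\omega}{4\pi^2}\,\hat D(\omega)\,,\qquad\omega>0\,. \label{eq:ND}
\ee
This is a form of the known two-point formula \cite{FNO,Mobius}, and the mean velocity between two times likewise enters the particle count of \cite{GIZ}. We derive it directly, because our trajectories may come to rest slowly.

For fixed $\omega'$, integration by parts turns the integral in Eq.~\eqref{eq:beta} into $-\omega'/(\omega+\omega')$ times the Fourier transform of $ae^{-i\omega'p}$. It is therefore square integrable on $\omega>0$. Take a packet $\chi(u)=\int d\omega\,\gamma(\omega)e^{-i\omega u}$, with $\gamma$ smooth and compactly supported in $\omega>0$, and set
\be
I(\tau)=\int_0^\infty\frac{d\omega'}{\omega'}\left|\int du\,\chi(u-\tau)\,e^{-i\omega'p(u)}\right|^2 .
\ee
Plancherel's theorem gives $\int d\tau\,I=8\pi^3\int d\omega\,|\gamma|^2N/\omega$.

Now subtract from $I$ its value for $p=u$, which is zero. The $\omega'$ integral is then of Frullani type. It can be done with a regulator $e^{-\eps\omega'}$, removable because $1+X$ lies between two positive constants. The result is
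\be
I(\tau)=-\iint du_1du_2\,\chi(u_1-\tau)\,\chi^*(u_2-\tau)\ln(1+X)\,.
\ee
By Eq.~\eqref{eq:X}, $X$ is a superposition of waves $e^{i(\xi_1u_1+\xi_2u_2)}$ with $\xi_1\xi_2\ge0$, while the packets select $\xi_1>0>\xi_2$. We may thus replace $-\ln(1+X)$ by $\Phi(X)$. The $\tau$ integral then converges absolutely and equals $2\pi\int d\omega\,|\gamma|^2\hat D$. This proves Eq.~\eqref{eq:ND}.

Conversely, $N$ fixes $\hat D$ away from $\omega=0$. It therefore fixes $D$ up to a polynomial, which must vanish because $D\to0$. Two mirrors are isospectral exactly when they have the same $D$.

This has a simple meaning in terms of the geometric entropy \cite{HLW,Mobius}, $S_{\rm ren}=\frac1{12}\ln\{(1+X)^2/[p'(u_1)p'(u_2)]\}$. Its terms linear in $a$ integrate to zero, leaving
\be
\int du\,S_{\rm ren}(u+s,u)=\tfrac16\,[D(0)-D(s)]\,. \label{eq:entropy}
\ee
So the spectrum carries precisely the same information as the time integrated entropy of intervals of each length. A relation between entropy and spectrum for nonrelativistic motion was given in \cite{GIL}.

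\section{Planckian Mirrors} \label{sec:planck}

We start with thermal radiation. Consider the kernel $K=\partial_1\partial_2\ln(1+X)$, which equals
\be
K=\frac1{\varphi^2}-\frac1{(u_1-u_2)^2}\,,\quad
\varphi=\frac{p(u_1)-p(u_2)}{\sqrt{p'(u_1)p'(u_2)}}\,.
\ee
As a function of $u_1$, $\varphi$ solves
\be
\varphi''=12\pi\F\,\varphi\,,\qquad \varphi(u_2)=0\,,\quad\varphi'(u_2)=1\,. \label{eq:hill}
\ee
Its Taylor series gives the standard expansion
\begin{align}
K(u+s,u)={}&-4\pi\F-2\pi\F's\notag\\
&+\tfrac{3\pi}{5}\left(16\pi\F^2-\F''\right)s^2+\mathcal O(s^3)\,. \label{eq:Kexp}
\end{align}
For an asymptotically static mirror, $\int du\,K(u+s,u)=D''(s)=-4\pi\int_0^\infty d\omega\,\omega N\cos\omega s$. Order $s^0$ is the familiar energy balance \cite{Walker}. Order $s^2$ is the sum rule
\be
\int_0^\infty d\omega\,\omega^3N(\omega)=\frac{24\pi}{5}\int du\,\F^2\,. \label{eq:sum}
\ee
The spectrum thus measures fluctuations of the flux in time, as well as its total.

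To apply this to mirrors that radiate forever, assume in this section only that $p'>0$ on the whole line and that $p''/p'$ and each of its derivatives are bounded. This covers the Carlitz-Willey, de Sitter, and Schwarzschild mirrors. The spectrum is replaced by the mean emission rate over a time $L$, defined by replacing the time integral with an average:
\begin{align}
\Gamma_L(\omega)&=-\frac{\hat G_L(\omega)}{4\pi^2\omega}\,,\\
G_L(s)&=\frac1{2L}\int_0^Ldu\,\big[K(u+s,u)+K(u-s,u)\big]\,.\notag
\end{align}
The Carlitz-Willey mirror $p=-e^{-\kp u}/\kp$ has the constant flux $\F_{\rm th}=\kp^2/48\pi$, together with
\be
G_{\rm th}=\frac{\kp^2}{4\sinh^2\frac{\kp s}{2}}-\frac1{s^2}\,,\quad
\Gamma_{\rm th}=\frac{1}{2\pi}\frac{1}{e^{2\pi\omega/\kp}-1}\,.
\ee

{\it As $L\to\infty$, the rate $\Gamma_L$ tends to $\Gamma_{\rm th}$, as a distribution on $\omega>0$, if and only if}
\be
\frac1L\int_0^Ldu\,(\F-\F_{\rm th})^2\to0\,. \label{eq:ms}
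\ee

To prove this, note that our assumption bounds each derivative of $G_L$ on bounded intervals of $s$, uniformly in $L$. Also
\be
\int_1^\infty\frac{ds}{\varphi(u+s,u)^2}\le\frac{p'(u)}{p(u+1)-p(u)}\le C\,,
\ee
and similarly for $s<-1$. Hence $G_L$ is bounded in $L^1$, and $\hat G_L$ is uniformly bounded.

Suppose $\Gamma_L\to\Gamma_{\rm th}$. The bound on $\hat G_L$ excludes any contribution at $\omega=0$, so $G_L\to G_{\rm th}$ as a distribution. By the Arzel\`a-Ascoli theorem the convergence holds with two derivatives at $s=0$. Equation~\eqref{eq:Kexp} then shows that the means of $\F$ and $\F^2$ tend to $\F_{\rm th}$ and $\F_{\rm th}^2$, since the mean of $\F''$ is $\mathcal O(1/L)$. This gives Eq.~\eqref{eq:ms}.

Conversely, fix $s\ne0$. Then $|\varphi(u+s,u)|$ is bounded below uniformly in $u$. Gronwall's inequality for Eq.~\eqref{eq:hill} bounds $|K(u+s,u)-G_{\rm th}(s)|$ by a constant times the integral of $|\F-\F_{\rm th}|$ between $u$ and $u+s$. So Eq.~\eqref{eq:ms} implies $G_L\to G_{\rm th}$ pointwise. With the bounds above, this gives convergence as a tempered distribution, and hence $\Gamma_L\to\Gamma_{\rm th}$.

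If the flux is periodic, Eq.~\eqref{eq:ms} forces $\F=\F_{\rm th}$ everywhere. The Planck spectrum then determines the trajectory up to a M\"obius transformation. In general one cannot improve on the mean square statement, since transients such as those of \cite{Okten} do not affect the mean rate.

\section{Pulse Trains} \label{sec:pulse}

Away from thermality the converse fails, for a reason known from crystallography. Let $b\ne0$ be smooth and supported in $(0,\ell)$, with $b'>-1$. Then $p=u+b(u)$ describes one round trip, at any speed we like. Repeat it at the times specified by a finite set of integers $A$:
\be
p_A(u)=u+\sum_{j\in A}b(u-j\ell)\,.
\ee
Subtracting the static mirror, which has $\beta=0$, makes the integrand of Eq.~\eqref{eq:beta} equal to $e^{-i(\omega+\omega')u}[e^{-i\omega'(p-u)}-1]$. This vanishes between pulses, so their amplitudes add exactly:
\be
|\beta^A_{\omega\omega'}|^2=|\beta^{\{0\}}_{\omega\omega'}|^2\sum_{j,j'\in A}e^{-i(\omega+\omega')(j-j')\ell}\,.
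\ee
Only the differences $j-j'$ matter. Sets with the same differences, counted with multiplicity, are called homometric. Bloom's example \cite{Bloom} is
\be
\{0,1,4,10,12,17\}\,,\qquad\{0,1,8,11,13,17\}\,,
\ee
where each of $1,\dots,13,16,17$ occurs once as a difference in either set. The sets are not related by a shift or reflection, so the two mirrors are inequivalent. Yet they share not only $N(\omega)$ but all of $\bsq$.

The usual product construction \cite{RS} gives as many such mirrors as we wish. For each of $m$ decimal places choose the allowed digits to be either $\{0,1,3\}$ or its reflection $\{0,2,3\}$, and let $A$ be the resulting $3^m$ integers. Then $\sum_{j\in A}z^j$ factors over the places, and on $|z|=1$ the modulus of each factor does not depend on the choice. Reflecting $A$ reverses all $m$ choices, so we obtain $2^{m-1}$ inequivalent isospectral mirrors.

These examples are discrete and specially arranged. We now show that continuous families are widespread.

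\section{Slow Mirrors} \label{sec:slow}

\subsection{The Spectral Profile}

It is convenient to encode the spectrum by its {\it profile\/} $Q[a]$, defined as the Fourier transform of $(s^2D)''$. When $Q$ is integrable,
\be
D(s)=\int\frac{dk}{2\pi}\,Q(k)\,\frac{1-\cos ks}{k^2s^2}\,,
\ee
and Eq.~\eqref{eq:ND} becomes
\be
N(\omega)=\frac{\omega}{4\pi^2}\int_\omega^\infty dk\,\frac{k-\omega}{k^2}\,Q(k)\,. \label{eq:NQ}
\ee
Thus $Q=4\pi^2\omega^2(N/\omega)''$, and prescribing $Q$ is the same as prescribing $N$.

To compute $Q$, use $\partial_s^2\int du\,f(u+s,u)=-\int du\,\partial_1\partial_2f$ with $f=s^2\Phi(X)$ and $s=u_1-u_2$. Writing $a_i=a(u_i)$, we have $s\,\partial_1X=a_1-X$ and $s\,\partial_2X=X-a_2$. Therefore
\begin{align}
-\partial_1\partial_2f={}&2\Phi+(a_1+a_2-2X)\Phi'\notag\\
&+(a_1-X)(a_2-X)\Phi''\notag\\
={}&a_1a_2+a_1a_2X\psi_1\notag\\
&+(a_1+a_2)X^2\psi_2+X^3\psi_3\,, \label{eq:split}
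\end{align}
where
\begin{gather}
\psi_1=-\frac{2+X}{(1+X)^2}\,,\qquad\psi_2=\frac1{(1+X)^2}\,,\notag\\
\psi_3=\frac{2\Phi-2X\Phi'+X^2\Phi''}{X^3}
\end{gather}
are holomorphic for ${\rm Re}\,X>-1$. The term $a_1a_2$ gives the autocorrelation of $a$, so
\be
Q[a]=|\hat a|^2+R[a]\,, \label{eq:QR}
\ee
with $R$ coming from the remaining terms. Dropping $R$ gives the nonrelativistic approximation, in which the phase of $\hat a$ is free. To keep this freedom exactly, we must cancel the change in $R$ by adjusting $|\hat a|$ at every frequency. This requires $R$ to decay as fast as $|\hat a|^2$.

Fix a unit of frequency and let
\be
w(k)=e^{-\sqrt{|k|}}\,.
\ee
Let $Y$ be the Banach space of real functions $a$ with finite norm $\|a\|=\sup|\hat a|/w$. Let $Z$ be that of real even functions $q$ with finite norm $\|q\|_Z=\sup|q|/w^2$. Here and below, bounds on such functions hold almost everywhere. Every $a$ in the open set $U=\{a\in Y:\inf(1+a)>0\}$ defines a smooth, asymptotically static mirror. Appendix~\ref{sec:compact} proves the following.

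\medskip\noindent{\bf(P1)} {\it The map $R:U\to Z$ is real analytic, and its expansion at $a=0$ begins at third order.}\medskip

By Eq.~\eqref{eq:NQ}, all these mirrors emit finite energy and finitely many particles.

\subsection{One Mirror for Each Phase}

{\it There is a $\delta_0>0$ with the following property. Let $\rho$ be even and measurable, with $m_0w\le\rho\le w$ for some $m_0>0$. Let $\eps>0$ be sufficiently small, depending only on $m_0$. Then the solutions of
\be
Q[a]=\eps^2\rho^2\,,\qquad\|a\|<\delta_0\,, \label{eq:target}
\ee
correspond one to one, through $\theta=\arg\hat a$, to the odd measurable functions $\theta(k)$ modulo $2\pi$.}

Indeed, by (P1) we can choose $\delta_0$ and $C$, with $C\delta_0\le\frac12$, so that the ball $\|a\|<\delta_0$ lies in $U$ and there
\be
\|R[a]\|_Z\le C\|a\|^3\,,\qquad\|R'[a]\|\le C\|a\|^2\,,
\ee
where $R'[a]:Y\to Z$ is the derivative. Any solution has $\|a\|^2\le\eps^2+\frac12\|a\|^2$, so $\|a\|\le\sqrt2\,\eps$. Write
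\be
\hat a=\eps\rho\,\sqrt{1+r}\;e^{i\theta}\,,
\ee
with $r$ real and even. Equation~\eqref{eq:target} becomes
\be
r=-\frac{R[a]}{\eps^2\rho^2}\,. \label{eq:fixed}
\ee
For small $\eps$, every solution therefore has $\sup|r|\le\frac12$. On this set of functions $r$, both the size and the Lipschitz constant of the right side are $\mathcal O(\eps/m_0^2)$, uniformly in $\theta$. The contraction principle gives exactly one $r$ for each $\theta$, as claimed.

Iterating Eq.~\eqref{eq:fixed} from $r=0$ converges geometrically to the exact trajectory. The starting point of this iteration is the mirror analog of the recipe in \cite{GIA}.

\section{Relativistic Mirrors} \label{sec:fast}

\subsection{Isospectral Families}

At high speed $R$ is not small, and we use compactness instead. Call $a\in U$ {\it dispersed\/} if
\be
\inf\frac{|\hat a|}{w}>0\,,\qquad\lim_{k_0\to\infty}\int_{k_0}^{k_0+\ell}dk\,\frac{\hat a(k)}{w(k)}=0 \label{eq:disp}
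\ee
for every $\ell>0$. The first condition says that no frequency is missing from the motion. The second says that the highest frequencies are not concentrated at any finite time. It holds for a chirped tail $\hat a\propto we^{ik|k|}$, however faint.

Let $\Pi_\Lambda$ restrict frequencies to $|k|\le\Lambda$, in either $Y$ or $Z$. Appendix~\ref{sec:compact} proves two more properties.

\medskip\noindent{\bf(P2)} {\it For $a\in U$, each $\Pi_\Lambda R'[a]$ is compact.}

\smallskip\noindent{\bf(P3)} {\it For dispersed $a$, $\|R'[a](1-\Pi_\Lambda)\|\to0$ as $\Lambda\to\infty$.}\medskip

They lead to our main result.

{\it Let $a$ be dispersed. For all but finitely many $\lambda\in(0,1]$ the following holds. For each real odd $\theta(k)$ of sufficiently small supremum, and each $q$ sufficiently close to $Q[\lambda a]$ in $Z$, there is a unique real even $r(k)$ of small supremum such that the mirror with
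\be
\hat a_{r,\theta}=\lambda\,\hat a\,e^{r+i\theta} \label{eq:family}
\ee
has profile $q$. The function $r$ depends analytically on $\theta$ and $q$. In particular, the mirrors near $\lambda a$ that are isospectral to it form an infinite dimensional manifold, with coordinate $\theta$.}

For the proof, define $J:Z\to Y$ by $\widehat{Jq}=q\,\hat a/(2|\hat a|^2)$. It is bounded by Eq.~\eqref{eq:disp}, and it commutes with $\Pi_\Lambda$. Differentiating Eq.~\eqref{eq:QR} gives
\be
\lambda^{-1}Q'[\lambda a]\,J=1+T_\lambda\,,\qquad T_\lambda=\lambda^{-1}R'[\lambda a]\,J\,.
\ee
The segment $\lambda a$, $0\le\lambda\le1$, lies in $U$. By (P1), $T_\lambda$ extends analytically to a connected complex neighborhood of $[0,1]$, with $T_0=0$. Now write
\be
T_\lambda^2=T_\lambda\,(\Pi_\Lambda T_\lambda)+T_\lambda(1-\Pi_\Lambda)\,T_\lambda\,.
\ee
For $0<\lambda\le1$ the first term is compact by (P2), and the second tends to zero in norm by (P3). So $T_\lambda^2$ is compact. The same holds for complex $\lambda$, by the identity theorem applied modulo compact operators.

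The analytic Fredholm theorem \cite{Steinberg} states that if $B_\lambda$ is an analytic family of compact operators on a Banach space, over a connected domain, and $1-B_\lambda$ is invertible at one point, then it is invertible outside a discrete set. We apply it to $B_\lambda=T_\lambda^2$, which vanishes at $\lambda=0$. Since $1-T_\lambda^2=(1-T_\lambda)(1+T_\lambda)$ and the factors commute, $1+T_\lambda$ is invertible for all but finitely many $\lambda\in[0,1]$.

Fix such a $\lambda>0$. Because $|\hat a|/w$ is bounded above and below, $(r,\theta)$ in Eq.~\eqref{eq:family} are coordinates on a full neighborhood of $\lambda a$ in $Y$. The derivative of $Q$ with respect to $r$ at the origin is
\be
r\mapsto(1+T_\lambda)\big(2\lambda^2|\hat a|^2r\big)\,,
\ee
an isomorphism from the bounded even functions onto $Z$. The implicit function theorem completes the proof.

Different $\theta$ give different fluxes, by Sec.~\ref{sec:spec}. Moreover, once $\sup|\theta|<\pi/2$, no two members are related by a time shift $\tau\ne0$, because the phase $k\tau$ covers the whole circle. It follows that each member is equivalent, by time reversal, to at most one other.

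\subsection{Families Near Every Trajectory}

{\it Every asymptotically static mirror is a limit of mirrors that belong to such families. The convergence of $p'$, and of each of its derivatives, is uniform.}

Let $a_0$ be given and take $\Lambda$ large. Set $\hat a=\hat a_0$ at those $k$ where $|k|\le\Lambda$ and $w/\Lambda\le|\hat a_0|\le\Lambda$. Elsewhere set
\be
\hat a(k)=\Lambda^{-1}w(k)\,e^{ik|k|}\,.
\ee
Then $a\in Y$, and Eq.~\eqref{eq:disp} holds because $\int_{k_0}^{k_0+\ell}e^{ik^2}dk=\mathcal O(1/k_0)$. As $\Lambda\to\infty$, dominated convergence gives $a\to a_0$ in every $L^2$ Sobolev norm, hence uniformly with all derivatives. In particular $a\in U$ for large $\Lambda$. Choosing nonexceptional $\lambda\to1$ proves the claim.

There are therefore isospectral families with speeds arbitrarily close to that of light, and families that follow a long thermal plateau of the flux as closely as we wish.

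\section{Conclusions} \label{sec:concl}

The flux and the spectrum of a moving mirror share the M\"obius symmetry, but they hold very different amounts of information. The flux determines the trajectory up to three constants, while the spectrum can leave a whole function undetermined. Our findings are:

\begin{itemize}
\item Infinite dimensional families of exactly isospectral mirrors, with different fluxes, lie arbitrarily close to every asymptotically static trajectory; see Section~\ref{sec:fast}.
\item For an open class of weak spectra, the slow mirrors in $Y$ that produce a given spectrum are classified by the phase of $\hat a$; see Section~\ref{sec:slow}.
\item Arbitrarily many inequivalent mirrors of finite duration can share all of $\bsq$; see Section~\ref{sec:pulse}.
\item A Planckian mean rate is equivalent to thermal flux in mean square. For periodic flux it fixes the M\"obius class; see Section~\ref{sec:planck}.
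\item Isospectral mirrors have the same integrated entropy of intervals and the same $\int\F^2du$; see Eqs.~\eqref{eq:entropy} and \eqref{eq:sum}.
\end{itemize}

We have not shown that every individual trajectory has an inequivalent partner, nor whether the exceptional amplitudes $\lambda$ actually occur. Our continuous families move at all times, and it remains open whether one exists among mirrors of finite duration. The results do show that counting quanta, even with perfect frequency resolution, cannot in general recover the history of an evaporating source.

\appendix

\section{Frequency Estimates} \label{sec:est}

Write functions of two times as $f=\int e^{i(\xi_1u_1+\xi_2u_2)}d\mu_f(\xi)$, so that products correspond to convolutions. We use the same symbol for a measure and its density.

For $c$ in the complexification of $Y$, consider the {\it endpoint factors\/} $c(u_1)$ and $c(u_2)$, and the {\it averaged factor\/} $X[c]$ given by Eq.~\eqref{eq:X} with $c$ in place of $a$. Each has the form $\int c(tu_1+(1-t)u_2)\,d\sigma(t)$, with $\sigma$ a probability measure on $[0,1]$. Its measure $\mu$ is the image of $\hat c(k)\,dk\,d\sigma(t)/2\pi$ under $(k,t)\mapsto(tk,(1-t)k)$. Both the total variation of $\mu$ and $\sup|c|$ are at most
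\be
|c|_*\equiv\int\frac{dk}{2\pi}\,|\hat c|\,w^{-1/2}\le C\|c\|\,.
\ee

Let $\A$ be the Banach algebra of functions $g$ for which $\mu_g$ is a density plus a point mass at the origin, with norm $\|g\|_\A=\int e^{3\sqrt{|\eta|}}\,d|\mu_g|(\eta)$. We estimate products
\be
P=g\,f_1f_2\cdots f_n\,,\qquad n\ge3\,, \label{eq:P}
\ee
where $g\in\A$ and $f_l$ is a factor built from $c_l$. The factors $f_3,\dots,f_n$ are averaged, and each of the two endpoints occurs at most once, as in Eq.~\eqref{eq:split}.

\subsection{All Frequencies}

An averaged factor has density $\hat c(\xi_1+\xi_2)/(2\pi|\xi_1+\xi_2|)$ on $\xi_1\xi_2>0$, and zero elsewhere. Hence
\begin{align}
\|\mu_{X[c]}\|_{3/2}^{3/2}&\le\int dk\,|\hat c|^{3/2}|k|^{-1/2}\,,\\
\int d\xi_1\,|\mu_{X[c]}|&\le\int_{|k|>|\xi_2|}\frac{dk}{|k|}\,|\hat c|\,. \label{eq:marg}
\end{align}
The right side of Eq.~\eqref{eq:marg} has at worst a logarithmic singularity, and lies in $L^3(d\xi_2)$.

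It follows that $\|\mu_{f_1f_2}\|_3\le C\|c_1\|\|c_2\|$. For two endpoint factors the density is a product of $\hat c_1$ and $\hat c_2$. For one endpoint factor, use Young's inequality in one variable and Eq.~\eqref{eq:marg}. For none, use $L^{3/2}*L^{3/2}\subset L^3$.

The convolution of an $L^3$ function with an $L^{3/2}$ function is bounded and continuous, so $\mu_P$ is too. Inserting $e^{-\eps u^2}$, testing in $s$, and letting $\eps\to0$ shows that the Fourier transform of $\int du\,P(u+s,u)$ is
\be
\tilde P(\omega)=4\pi^2\mu_P(\omega,-\omega)\,.
\ee
By H\"older's inequality,
\be
\sup|\mu_P|\le\|g\|_\A\,\|\mu_{f_1f_2}\|_3\,\|\mu_{f_3}\|_{3/2}\prod_{l>3}|c_l|_*\,. \label{eq:low}
\ee

\subsection{High Frequencies}

Take first $g=1$, with $\xi_1\ge1$ and $\xi_2\le-1$. The density $\mu_P(\xi)$ is an integral over $(k_l,t_l)$ subject to
\be
\sum_lt_lk_l=\xi_1\,,\qquad\sum_l(1-t_l)k_l=\xi_2\,. \label{eq:constr}
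\ee
Let $\Sigma_+$ and $\Sigma_-$ be the sums of $|k_l|$ over the positive and the negative $k_l$. Then $\Sigma_+\ge\xi_1$ and $\Sigma_-\ge|\xi_2|$. Split the domain according to the index $i$ of the largest $k_l$ and the index $j$ of the most negative one. Repeated use of $\sqrt{x+y}\le\sqrt x+\frac12\sqrt y$, valid for $0\le y\le x$, gives
\be
w(k_i)\,w(k_j)\le w(\Sigma_+)\,w(\Sigma_-)\prod_{l\ne i,j}w(k_l)^{-1/2}\,.
\ee

Fix the variables with $l\ne i,j$. If $f_i$ and $f_j$ are the two endpoint factors, Eq.~\eqref{eq:constr} determines $k_i$ and $k_j$ with unit Jacobian. The weight $w(\Sigma_+)w(\Sigma_-)$ then contributes at most $w(\xi_1)w(\xi_2)$.

Otherwise one of them is averaged, say $f_i$. Solving Eq.~\eqref{eq:constr} for $(k_i,t_i)$ gives a Jacobian factor $1/k_i\le n/\xi_1$. Since $\Sigma_+-\Sigma_-=\xi_1+\xi_2$ is fixed, we can trade the remaining variable $k_j$ for $\Sigma_+$. The contribution is at most
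\be
\frac{n}{\xi_1}\,w(\xi_2)\int_{\xi_1}^\infty d\Sigma_+\,w(\Sigma_+)\le\frac{4n}{\sqrt{\xi_1}}\,w(\xi_1)\,w(\xi_2)\,.
\ee
The case of averaged $f_j$ is symmetric. In all cases the remaining integrals give $\prod_{l\ne i,j}|c_l|_*$.

Now restore $g$, which shifts the point of evaluation to $\xi=(\omega,-\omega)-\eta$, and let $\omega\ge2$. For $|\eta|\le\omega/2$ the bounds above apply, and $w(\xi_1)w(\xi_2)\le w(\omega)^2e^{2\sqrt{|\eta|}}$. For $|\eta|>\omega/2$ use Eq.~\eqref{eq:low} with $g=1$, together with $e^{-3\sqrt{|\eta|}}\le C\omega^{-1/2}w(\omega)^2$. We obtain
\begin{align}
\frac{|\tilde P(\omega)|}{w(\omega)^2}\le{}&Cn\|g\|_\A\Big[\sum_{i\ne j}e_{ij}\|c_i\|\|c_j\|\prod_{l\ne i,j}|c_l|_*\notag\\
&+\omega^{-1/2}\|c_1\|\|c_2\|\|c_3\|\prod_{l>3}|c_l|_*\Big]\,. \label{eq:high}
\end{align}
Here $C$ is an absolute constant, $e_{ij}=1$ if $f_i$ and $f_j$ are the two endpoint factors, and $e_{ij}=\omega^{-1/2}$ otherwise. Since $R$ is even, we need only $\omega\ge0$.

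\section{Analyticity and Compactness} \label{sec:compact}

\subsection{Proof of (P1)}

We use the weighted form of Wiener's lemma \cite{GRS}. If a symmetric submultiplicative weight $W\ge1$ satisfies $W(n\eta)^{1/n}\to1$ for every $\eta$, then the spectrum of an element of the weighted Fourier algebra, with unit adjoined, is the closure of its range. This applies to $\A$.

Let $a_0\in U$, with $1+a_0\ge3\delta>0$. Choose $\Lambda$ so that $a_\Lambda=\Pi_\Lambda a_0$ obeys $|a_0-a_\Lambda|_*<\delta/4$. Then $X[a_\Lambda]$ belongs to $\A$, and its spectrum lies in $[-1+2\delta,\infty)$. For each $\psi$ in Eq.~\eqref{eq:split}, the function $z\mapsto\psi(X[a_\Lambda]+z)$ is therefore holomorphic with values in $\A$ for $|z|<2\delta$. By Cauchy's estimates its Taylor coefficients satisfy $\|g_m\|_\A\le C\delta^{-m}$.

On a small complex ball about $a_0$ in $Y$ we have $|a-a_\Lambda|_*\le\delta/2$, and
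\be
\psi(X[a])=\sum_{m\ge0}g_m\,X[a-a_\Lambda]^m\,.
\ee
Inserting this into Eq.~\eqref{eq:split} expresses $R[a]$ as a series of terms $\tilde P$ of the form \eqref{eq:P}, with $n=m+3$. Use Eq.~\eqref{eq:low} for $\omega\le2$ and Eq.~\eqref{eq:high} for $\omega\ge2$. At most two of the $m$ factors $X[a-a_\Lambda]$ are measured by $\|\cdot\|$ rather than $|\cdot|_*$. The $m$th term therefore has $Z$ norm at most $C(m+3)^32^{-m}$ throughout the ball.

Thus $R$ is a uniformly convergent series of continuous polynomials, and is analytic. At $a_0=0$ we have $a_\Lambda=0$, and every term is at least cubic. This proves (P1).

The differentiated series converges in operator norm, by Cauchy's estimates. Properties (P2) and (P3) are preserved by norm limits. So it suffices to prove them for one map $c\mapsto\tilde P$, in which exactly one factor is built from $c$ and the others are fixed. We take $\|c\|\le1$.

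\subsection{Proof of (P2)}

We have $\mu_P=\mu_{f_1f_2}*\mu_{f_3}*\nu$, where $\nu$ has bounded total variation. At least one of the first two densities does not involve $c$, and translation is continuous in $L^3$ and in $L^{3/2}$. By H\"older's inequality the functions $\tilde P$ are bounded and equicontinuous. The Arzel\`a-Ascoli theorem gives compactness on $0\le\omega\le\Lambda$.

\subsection{Proof of (P3)}

Let $\hat c$ be supported in $|k|>\Lambda$, where $\Lambda$ now varies and the other factors stay fixed. Since $|\hat c|\le w$, both $|c|_*$ and the right side of Eq.~\eqref{eq:low} tend to zero as $\Lambda\to\infty$, uniformly in $c$. This controls any bounded range $\omega\le\Omega$.

For $\omega>\Omega$, each term of Eq.~\eqref{eq:high} is $\mathcal O(\Omega^{-1/2})$ or $\mathcal O(|c|_*)$, unless both endpoint factors are present and $c$ is one of them. Up to exchanging the endpoints, the remaining case is
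\be
P=a(u_1)\,c(u_2)\,H\,,\qquad H=g\,f_3\cdots f_n\,.
\ee

Truncate $\mu_g$ and $\hat c_3,\dots,\hat c_n$ to bounded sets. The discarded parts can be made arbitrarily small in $\|\cdot\|_\A$ and $|\cdot|_*$, and those of the $c_l$ remain bounded in $\|\cdot\|$. By Eq.~\eqref{eq:high}, the error in $\tilde P/w^2$ is an arbitrarily small constant plus $\mathcal O(\Omega^{-1/2})$.

After truncation $\mu_H$ is an integrable density of compact support, and
\be
\tilde P(\omega)=\int d^2\eta\;\hat a(\omega-\eta_1)\,\hat c(-\omega-\eta_2)\,\mu_H(\eta)\,.
\ee
As $\omega\to\infty$, $w(\omega+x)/w(\omega)\to1$ uniformly for bounded $x$. Hence, uniformly in $c$,
\be
\frac{|\tilde P(\omega)|}{w(\omega)^2}\le\int d\eta_2\left|\int d\eta_1\,\frac{\hat a}{w}(\omega-\eta_1)\,\mu_H(\eta)\right|+o(1)\,.
\ee
By Eq.~\eqref{eq:disp}, the translates of the bounded function $\hat a/w$ tend to zero when integrated against step functions, and therefore against any integrable function. So the inner integral tends to zero for almost every $\eta_2$, and the outer one does so by dominated convergence. Choosing first the truncation, then $\Omega$, and then $\Lambda$ proves (P3).

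\end{document}
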